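\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\wt{{\rm wt}}
\def\Hom{{\rm Hom}}
\def\Res{{\rm Res}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def\ep{\varepsilon}
\def\pf{\noindent {\bf Proof: \,}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large {\bf Semisimple twisted Zhu algebras and $g$-rationality:\\[2mm]
a criterion and a counterexample}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a vertex operator algebra and $g$ an automorphism of finite order
$T$. We prove that $V$ is $g$-rational if and only if $A_g(V)$ is semisimple
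and the product $A_{g,0,n}(V)\times A_{g,n,0}(V)\to A_g(V)$ is a perfect pairing
for all $n$ in a finite set read off from $A_g(V)$. Here $V$ need not be simple,
and its weight spaces may have countable dimension. In this generality the
condition on the pairings cannot be replaced by simplicity of $V$. For every
$T\geq 3$ we construct a simple $\Z_+$-graded $V$ which is not $g$-rational,
although $A_g(V)\cong\C^4$ and all its irreducible admissible $g$-twisted modules
are ordinary. Thus the criterion stated by Dong and Jiang is false without
the axiom $\dim V_n<\infty$. We do not decide whether it holds with that axiom.
\end{abstract}

\section{Introduction}

This paper asks what must be added to the semisimplicity of the twisted Zhu
algebra in order to obtain $g$-rationality. There are two results: a necessary
and sufficient condition involving finitely many bimodules, and an example
which shows the limits of any condition that does without them.

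Let $V$ be a vertex operator algebra and $g$ an automorphism of order $T$. One
calls $V$ $g$-rational if all admissible $g$-twisted $V$-modules are completely
reducible. Extending Zhu's construction \cite{Z}, Dong, Li and Mason \cite{DLM2}
attached to $(V,g)$ an associative algebra $A_g(V)$ which classifies the
irreducible admissible $g$-twisted modules, and which is semisimple when $V$ is
$g$-rational. They also characterized $g$-rationality by the semisimplicity of
an infinite sequence of algebras $A_{g,n}(V)$ \cite{DLM3}. Dong and Jiang
\cite{DJ1} constructed $A_{g,n}(V)$-$A_{g,m}(V)$-bimodules $A_{g,n,m}(V)$, and
stated the following converse \cite[Theorem 6.7]{DJ1}.

\begin{quote}
$(*)$ \ If $V$ is simple, $A_g(V)$ is semisimple and all irreducible admissible
$g$-twisted $V$-modules are ordinary, then $V$ is $g$-rational.
\end{quote}

The argument given for $(*)$ is taken from the untwisted case \cite{DJ2} and has
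a gap (see Remark \ref{rgap}). Recent papers treat the case $g=1$ as a
conjecture and prove it for simple $V$ under further hypotheses. McRae \cite{M}
assumes that $V$ is $\Z_+$-graded, self-contragredient and $C_2$-cofinite. For
finitely strongly generated $V$ of CFT type, Gibney and Krashen \cite{GK} assume
that the irreducible modules are $C_1$-cofinite, while Dong, Gao, Ren and Zhu
\cite{DGRZ} assume that $V$ is self-contragredient. The unitary case is in
\cite{DRXZ}. In all these results $V$ is $C_2$-cofinite, by hypothesis or as a
consequence. For $g\neq 1$ there is more room, as one sees from the Heisenberg
vertex operator algebra with $g=-1$.

Our first result (Theorem \ref{tcrit}) is a form of the criterion which holds
for all $V$ and $g$. Suppose that $A_g(V)$ is semisimple, and let $D_g(V)$ be
the finite set of positive elements of $\frac1T\Z$ which are differences of two
eigenvalues of $[\omega]\in A_g(V)$. Then $V$ is $g$-rational if and only if the
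map
$$A_{g,n,0}(V)\longrightarrow \Hom_{A_g(V)}\bigl(A_{g,0,n}(V),A_g(V)\bigr)$$
given by the bimodule product is bijective for every $n\in D_g(V)$. This is a
condition on finitely many quotients of $V$. We assume neither simplicity nor
cofiniteness, make no separate assumption on the irreducible modules, and allow
the weight spaces of $V$ to have countable dimension. For $g=1$, closely related
criteria are in \cite[Theorem 4.0.10]{DGK} and \cite[Theorem 3.4]{GK}.

One would like to drop the bimodule condition when $V$ is simple. Our second and
main result (Theorem \ref{tmain}) is that in this generality one cannot. For
each $T\geq3$ we construct a simple $\Z_+$-graded conformal vertex algebra $V$
which satisfies the hypotheses of $(*)$ and is not $g$-rational. It even
contains a simple $g$-rational subalgebra with the same conformal vector, the
same twisted Zhu algebra and the same irreducible twisted modules. The weight
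spaces of our $V$ are infinite dimensional, so $V$ is not a vertex operator
algebra in the sense of \cite{FLM}, and $(*)$ in that sense remains open. The
example shows that a proof would have to use $\dim V_n<\infty$ in an essential
way. The bimodule argument of \cite{DJ1} and \cite{DJ2} does not.

The idea of the construction is as follows. If $P=P^+\oplus P^-$ is the
decomposition of a vertex algebra under an involution and $\ep^2=0$, then
$P^+\oplus\ep P^-$ has nonsplit extensions of modules, which its Zhu algebra may
fail to detect. Square zero extensions of this kind appear in
\cite[Proposition 2.4]{HS}. They are never simple. We take for $P$ a
$\beta\gamma$-system and pass to its formal completion $\hat P$ \cite{MSV}.
Inside $\hat P^+\oplus\ep\hat P^-$ we find a dense subalgebra $V$ which meets the
ideal $\ep\hat P^-$ trivially. It is obtained from the substitution
$e^t\mapsto(1+\ep)e^t$ by an affine blow-up along $t=0$. The transcendence of
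$e^t$ makes $V$ simple, while $A_g(V)$ sees only finitely many Taylor
coefficients in each weight.

Section 2 collects the facts we use and Section 3 proves the criterion. The
example is constructed in Section 4, its twisted Zhu algebra is computed in
Section 5, and its $g$-rationality is disproved in Section 6.

\section{The algebra $A_g(V)$ and its bimodules}

We work over $\C$ and write $\Z_+$ for the set of nonnegative integers.

\begin{definition}
In this paper a {\em conformal vertex algebra} is a quadruple $(V,Y,\1,\omega)$
which satisfies the axioms of a vertex operator algebra \cite{FLM}, except that
the weight spaces $V_n$ are only required to have at most countable dimension.
In particular $V_n=0$ for $n\ll0$.
\end{definition}

Let $V$ be a conformal vertex algebra and $g$ an automorphism of order $T$. Put
$V^r=\{v\in V\mid gv=e^{-2\pi ir/T}v\}$ for $0\leq r<T$. Weak, admissible and
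ordinary $g$-twisted modules are defined as in \cite{DLM2} and \cite{DJ1}. Thus
$a\in V^r$ has modes $a_p$ with $p\in\frac rT+\Z$, and the twisted Jacobi
identity reads
\begin{equation}\label{ejac}
\sum_{j\geq0}\binom pj(a_{l+j}b)_{p+q-j}
=\sum_{j\geq0}(-1)^j\binom lj\bigl(a_{p+l-j}b_{q+j}-(-1)^lb_{q+l-j}a_{p+j}\bigr)
\end{equation}
for $l\in\Z$. For homogeneous $a$ set $a[k]=a_{\wt a-1-k}$, and extend this
linearly in $a$. An admissible module $M=\bigoplus_{n\in\frac1T\Z_+}M(n)$
satisfies $a[k]M(n)\subset M(n+k)$, and we call $k$ the degree of the mode
$a[k]$.

For homogeneous $u\in V^r$ and $v\in V$ let
\begin{equation}\label{ecirc}
u\circ_gv=\begin{cases}
\Res_z\,z^{-2}(1+z)^{\wt u}Y(u,z)v,& r=0,\\[1mm]
\Res_z\,z^{-1}(1+z)^{\wt u-1+r/T}Y(u,z)v,& r\neq0.
\end{cases}
\end{equation}
These vectors span $O_g(V)$, and $A_g(V)=V/O_g(V)$. We write $[v]$ for the class
of $v$. Taking $v=\1$ shows that $V^r\subset O_g(V)$ for $r\neq0$.

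We need the following known facts. Part (1) is from \cite{DLM2}. Parts (2)--(4)
are from Sections 3--5 of \cite{DJ1}, which are independent of $(*)$, together
with the usual construction of contragredient modules. Part (5) is
\cite[Proposition 4.5.6]{LL} and its twisted version. The proofs are formal
calculations with the Jacobi identity and do not use $\dim V_n<\infty$ (compare
\cite{LY}).

\begin{theorem}\label{tknown}
Let $n\in\frac1T\Z_+$ and let $M$ be an admissible $g$-twisted $V$-module.

(1) $A_g(V)$ is an associative algebra in which $[\omega]$ is central. If
$h\in V^0$ has weight $1$, then $[h]*[v]-[v]*[h]=[h_0v]$ for $v\in V$. The
nonzero homogeneous subspace of $M$ of least degree is an $A_g(V)$-module, on
which $[v]$ acts as $v[0]$.

(2) There are quotients $A_{g,0,n}(V)$ and $A_{g,n,0}(V)$ of $V$, which are a
left and a right $A_g(V)$-module respectively, and an $A_g(V)$-bimodule map
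$A_{g,0,n}(V)\otimes A_{g,n,0}(V)\to A_g(V)$, $a\otimes b\mapsto a*b$. The
assignments $a\mapsto a[-n]$ and $b\mapsto b[n]$ give $A_g(V)$-module maps from
these quotients to $\Hom_\C(M(n),M(0))$ and $\Hom_\C(M(0),M(n))$, and
$a[-n]b[n]=(a*b)[0]$ on $M(0)$.

(3) For an $A_g(V)$-module $U$, the Verma type module
$$M(U)=\bigoplus_{n\in\frac1T\Z_+}A_{g,n,0}(V)\otimes_{A_g(V)}U$$
is an admissible $g$-twisted module with $M(U)(0)=U$ and $b\otimes u=b[n]u$.
Every $A_g(V)$-module map $U\to M(0)$ extends uniquely to a $V$-module map
$M(U)\to M$.

(4) The map $\phi=e^{L(1)}(-1)^{L(0)}$ induces bijections
$A_g(V)\to A_{g^{-1}}(V)$ and $A_{g,0,n}(V)\to A_{g^{-1},n,0}(V)$ which reverse
products. In particular $U^*$ is an $A_{g^{-1}}(V)$-module. If $N$ is an
admissible $g^{-1}$-twisted module, then $N'=\bigoplus_nN(n)^*$ is an admissible
$g$-twisted module, and $a[k]$ acts on it as the transpose of $\phi(a)[-k]$.

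(5) The submodule generated by a vector $w$ of a weak $g$-twisted module is
spanned by the vectors $a[k]w$ with $a\in V$ and $k\in\frac1T\Z$.
\end{theorem}

\section{A criterion in terms of finitely many bimodules}

In this section we write $A=A_g(V)$ and $A_{n,m}=A_{g,n,m}(V)$. For an
$A$-module $X$ define
$$\Psi^X_n:A_{n,0}\otimes_AX\to\Hom_A(A_{0,n},X),\qquad
\Psi_n^X(b\otimes u)(a)=(a*b)u.$$
Put $\Psi_n=\Psi_n^A:A_{n,0}\to\Hom_A(A_{0,n},A)$.

Suppose that $A$ is semisimple. A division algebra of countable dimension over
$\C$ equals $\C$, so $A$ is finite dimensional. Let $\lambda_1,\dots,\lambda_s$
be the scalars by which $[\omega]$ acts on the irreducible $A$-modules, and set
$$D_g(V)=\{n\in\tfrac1T\Z\mid n>0,\ n=\lambda_i-\lambda_j
\text{ for some }i,j\}.$$
The module $A$ is a finite direct sum of irreducible modules in which each
irreducible module occurs. Hence $\Psi_n$ is bijective if and only if $\Psi_n^U$
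is bijective for every irreducible $U$.

\begin{lem}\label{lpsi}
Let $A$ be semisimple and let $U$ be an irreducible $A$-module on which
$[\omega]$ acts as $\lambda$. Then $L(0)$ acts as $\lambda+n$ on $M(U)(n)$ and on
$M(U^*)'(n)$, and every nonzero submodule of $M(U^*)'$ contains $M(U^*)'(0)=U$.
The $V$-module map
$$\psi_U:M(U)\to M(U^*)'$$
which extends the identity of $U$ can be identified in degree $n$ with
$\Psi_n^U$.
\end{lem}

\pf The statement on $L(0)$ follows from $[L(0),a[k]]=ka[k]$ and
$\phi(\omega)=\omega$. By Theorem \ref{tknown} (3) and (4), the map
$f\otimes a\mapsto\phi(a)[n]f$ is a bijection from $U^*\otimes_AA_{0,n}$ to
$M(U^*)(n)$. Its transpose is a bijection
$$\kappa:M(U^*)'(n)\to\Hom_A(A_{0,n},U),\qquad \kappa(w)(a)=a[-n]w.$$
Submodules of $M(U^*)'$ are graded, since they are stable under $L(0)$. As
$\kappa$ is injective, a nonzero submodule meets $U$, and so contains it. Finally
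$\kappa(\psi_U(b\otimes u))(a)=a[-n]b[n]u=(a*b)u$. \qed

\begin{lem}\label{lall}
Let $A$ be semisimple and let $\Psi_n$ be bijective for $n\in D_g(V)$. Then
$M(U)$ is irreducible for every irreducible $A$-module $U$, and $\Psi_n^X$ is
bijective for every $n\in\frac1T\Z_+$ and every $A$-module $X$.
\end{lem}

\pf Suppose that the kernel or the cokernel of $\psi_U$ is nonzero, and let $n$
be its least degree. Then $n>0$. By Theorem \ref{tknown} (1), its subspace of
degree $n$ is a nonzero $A$-module on which $[\omega]$ acts as $\lambda+n$. So
$n\in D_g(V)$, which contradicts the bijectivity of $\Psi_n^U$. Thus $\psi_U$ is
an isomorphism. Since $U$ generates $M(U)$ and lies in every nonzero submodule of
$M(U^*)'$, the module $M(U)$ is irreducible.

It also follows that $\Psi_n$ is bijective for all $n$. If $A_{0,n}$ were an
infinite direct sum of irreducible modules, then $\Hom_A(A_{0,n},A)$ would have
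uncountable dimension, whereas $A_{n,0}$ is a quotient of $V$. So $A_{0,n}$ is
finite dimensional. Therefore the source and the target of $\Psi_n^X$ both
commute with arbitrary direct sums in $X$, and $\Psi_n^X$ is bijective for all
$X$. \qed

\begin{theorem}\label{tcrit}
Let $V$ be a conformal vertex algebra, for instance a vertex operator algebra,
and let $g$ be an automorphism of finite order. Then $V$ is $g$-rational if and
only if $A_g(V)$ is semisimple and $\Psi_n$ is bijective for every $n$ in the
finite set $D_g(V)$.
\end{theorem}

\pf Let $V$ be $g$-rational. Every $A$-module $X$ is the degree zero subspace of
the completely reducible module $M(X)$, so $A$ is semisimple, as in
\cite[Theorem 8.1]{DLM2}. Let $U$ be an irreducible $A$-module. The modules
$M(U)$ and $M(U^*)'$ are completely reducible. The first is generated by $U$, and
every nonzero submodule of the second contains $U$. So both are irreducible and
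$\psi_U$ is an isomorphism. By Lemma \ref{lpsi} all $\Psi_n$ are bijective.

For the converse let $M$ be an admissible $g$-twisted module, and let $M^0$ be
the submodule generated by $M(0)$. Since $M(0)$ is a sum of irreducible
$A$-modules, $M^0$ is a sum of irreducible submodules by Lemma \ref{lall}. Let
$K$ be the largest graded submodule of $M$ with $K(0)=0$. By Theorem
\ref{tknown} (5),
$$K(n)=\{w\in M(n)\mid a[-n]w=0\text{ for all }a\in V\}.$$
For $w\in M(n)$ the map $a\mapsto a[-n]w$ belongs to $\Hom_A(A_{0,n},M(0))$. By
Lemma \ref{lall} it is the image under $\Psi_n^{M(0)}$ of some
$\sum_ib^i\otimes u^i$. Then $w-\sum_ib^i[n]u^i$ lies in $K(n)$. Hence $M=M^0+K$.

Now lower the degrees of $K$ by $\frac1T$ and repeat the argument. After $nT+1$
steps we find that $M(n)$ lies in a sum of irreducible admissible submodules.
Thus $M$ is completely reducible. \qed

\begin{coro}
If $A_g(V)$ is semisimple and $D_g(V)$ is empty, then $V$ is $g$-rational.
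\end{coro}

For finitely strongly generated $V$ the maps $\Psi_n$ act between finite
dimensional spaces, and the last hypothesis of $(*)$ is superfluous. This is a
twisted form of a spanning argument from \cite{KL}; see also
\cite[Lemma 3.1]{GK}.

\begin{prop}
Let $V=\C\1\oplus\bigoplus_{n>0}V_n$ be finitely strongly generated, and let
$A_g(V)$ be finite dimensional. Then all $A_{g,n,0}(V)$ and $A_{g,0,n}(V)$ are
finite dimensional, and every irreducible admissible $g$-twisted $V$-module is
ordinary.
\end{prop}

\pf Choose a finite set $G$ of strong generators which are homogeneous
eigenvectors of $g$ of positive weight. Let $M=M(A)$, so that $M(n)=A_{n,0}$. Fix
$n>0$ and put $C=\sum_{a\in G,\,k>0}a[k]M(n-k)$. We show by induction on $\wt v$
that $v[n]M(0)\subset C$. This is clear for $v=\1$. Let $v=a_lb$ with
$a\in G\cap V^r$ and $l<0$, and apply (\ref{ejac}) with $p=\wt a-1+\frac rT$ to a
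vector of $M(0)$. The modes $a_{p+l-j}$ have positive degree, the modes $a_{p+j}$
map $M(0)$ into itself, and $b$ and $a_{l+j}b$ for $j>0$ have smaller weight than
$v$. This completes the induction.

So $M(n)=C$, and $\dim M(n)<\infty$ by induction on $n$. Applying this to $g^{-1}$
gives $\dim A_{0,n}<\infty$. An irreducible admissible module is a quotient of
$M(U)$ for an irreducible $A$-module $U$. It therefore has finite dimensional
homogeneous subspaces on which $L(0)$ acts by scalars. \qed

\section{A simple conformal vertex algebra}

From now on we fix an integer $T\geq3$ and put $\theta=1/T$. Thus
$0<\theta<\frac12$.

Let $S$ be the $\beta\gamma$-system. It is the polynomial algebra in the
variables $\beta_{-k},\gamma_{-k}$ for $k\geq1$, and as a vertex algebra it is
generated by vectors $\beta,\gamma$ whose modes satisfy
\begin{equation}\label{ebg}
[\beta_m,\gamma_n]=\delta_{m+n+1,0},\qquad
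[\beta_m,\beta_n]=[\gamma_m,\gamma_n]=0.
\end{equation}
We use the conformal vector $\gamma_{-2}\beta$, so that $\wt\beta=1$ and
$\wt\gamma=0$. Let $h=\beta_{-1}\gamma$. The operator $h_0$ multiplies a monomial
by its {\em charge}, which is the number of factors $\gamma_{-k}$ minus the
number of factors $\beta_{-k}$.

Let $P=S\otimes\bar S$, where $\bar S$ is a second copy of $S$ with corresponding
vectors $\bar\beta,\bar\gamma,\bar h$. A monomial of $P$ has a pair of charges
$(c,\bar c)$. Define commuting automorphisms of $P$ by
$$\sigma=e^{\pi ih_0},\qquad g=e^{2\pi i\theta(h_0-\bar h_0)}.$$
Superscripts $\pm$ will denote the eigenspaces of $\sigma$. In particular
$P^+=S^+\otimes\bar S$.

Put $x=\gamma_{-1}$ and $y=\bar\gamma_{-1}$. Then $P=\C[x,y]\otimes Q$, where $Q$
is the polynomial algebra in the remaining variables. These have positive weight,
and each $Q_n$ is finite dimensional. Following \cite{MSV} we set
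$$\hat P=\C[[x,y]]\otimes Q.$$
The space $\hat P_n$ is the direct product of the charge subspaces of $P_n$, and
both charges are at least $-n$ there. So for $a,b\in\hat P$ each charge component
of $a_kb$ is a finite sum. In this way $\hat P$ becomes a vertex algebra on which
$\sigma$ and $g$ act. For $f\in\C[[x,y]]$, Taylor's formula gives
\begin{equation}\label{etaylor}
Y(f,z)=\sum_{k,l\geq0}\frac{\partial_x^k\partial_y^lf}{k!\,l!}
\bigl(Y(\gamma,z)-x\bigr)^k\bigl(Y(\bar\gamma,z)-y\bigr)^l,
\end{equation}
where each coefficient is a finite sum when applied to a given vector.

We next choose a ring of functions. Let $E=\C[t^{\pm1},e^{\pm t}]\subset\C((t))$
and $\Lambda=\C[\ep]/(\ep^2)$. Since $e^t$ is transcendental over $\C(t)$, there
is an algebra homomorphism
$$\iota:E\to\Lambda((t)),\qquad \iota(t)=t,\qquad
\iota(e^{\pm t})=(1\pm\ep)e^{\pm t}.$$
It commutes with $d/dt$, and modulo $\ep$ it is the inclusion. It also commutes
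with $\sigma$ if we let $\sigma$ act by $t\mapsto-t$ and $\ep\mapsto-\ep$. Define
$$B=\{f\in E\mid\iota(f)\in\Lambda[[t]]\}.$$
This is a subalgebra of $\C[[t]]$ which contains $t$ and $e^{\pm t}$. It is stable
under $d/dt$ and $\sigma$, and $B[t^{-1}]=E$.

\begin{lem}\label{leta}
For every $k\geq1$ there is $\eta\in B$ such that
$$\sigma\eta=-\eta,\qquad t\frac{d\eta}{dt}\in t^kB,\qquad
B=\C[t]+\C[t]\eta+t^kB.$$
\end{lem}

\pf By the definition of $B$, the kernel of the map $B\to\Lambda[[t]]/(t^k)$
induced by $\iota$ is $t^kB$. The image is a $\C[t]$-submodule containing $1$ and
$(1+\ep)e^t$, so the map is onto. Let $\eta$ be a preimage of $\ep$. Replacing it
by $\frac12(\eta-\sigma\eta)$ we may assume that $\sigma\eta=-\eta$. The other two
assertions follow on applying $\iota$. \qed

\medskip
Now put $t=xy$. This is compatible with the action of $\sigma$, and $g$ fixes $t$.
Let
$$R=\C[x,y]B=B\oplus\bigoplus_{k>0}x^kB\oplus\bigoplus_{k>0}y^kB
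\subset\C[[x,y]].$$
The algebra $R$ is stable under $\partial_x$, $\partial_y$, $\sigma$ and $g$. Since
$R\cong\C[x,y]\otimes_{\C[t]}B$, the map $\iota$ extends to a homomorphism of
$\C[x,y]$-algebras $R\to\Lambda[[x,y]]$ which commutes with these four operators.
Here $g$ acts trivially on $\Lambda$.

Set $W=R\otimes Q\subset\hat P$. We have $\beta_0=\partial_x$ and
$\bar\beta_0=\partial_y$. Together with (\ref{etaylor}) this shows that $W$ is
stable under the modes of $\beta$, $\bar\beta$ and the elements of $R$. It is
generated from $\1$ by these modes. So $W$ is the vertex subalgebra of $\hat P$
generated by $\beta$, $\bar\beta$ and $R$. By (\ref{etaylor}) the map
$\iota\otimes1:W\to\Lambda\otimes\hat P$ intertwines the vertex operators of these
generators. It is therefore a homomorphism of vertex algebras, which we again
denote by $\iota$.

\begin{definition}
Let $V=W^+$.
\end{definition}

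Then $V$ is a $\Z_+$-graded conformal vertex algebra, and
\begin{equation}\label{eincl}
P^+\subset V\subset\hat P^+,\qquad \iota(V)\subset\hat P^+\oplus\ep\hat P^-.
\end{equation}
Since $\bar\gamma\in V$, the automorphism $g$ has order $T$ on $V$.

\begin{prop}\label{psimple}
The vertex algebras $V$ and $P^+$ are simple.
\end{prop}

\pf First, a nonzero ideal of $E$ which is stable under $d/dt$ equals $E$. Indeed
it contains an element $\sum_jp_j(t)e^{jt}$ with polynomials $p_j$, and $p_m\neq0$
for some $m$. Apply high powers of $d/dt-j$ for the indices $j\neq m$ which occur,
and then a suitable power of $d/dt-m$. The result is a nonzero multiple of the
unit $e^{mt}$.

Let $I$ be a nonzero ideal of $W$. The partial derivatives with respect to the
variables of $Q$ are, up to sign, modes of $\beta,\gamma,\bar\beta,\bar\gamma$. So
$I\cap R\neq0$. This is an ideal of $R$ stable under $\partial_x$ and
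$\partial_y$. It is stable under $x\partial_x-y\partial_y$, and so contains a
nonzero element of $x^kB$ or of $y^kB$ for some $k\geq0$. Multiplying by $y^k$ or
$x^k$ we get $I\cap B\neq0$. The ideal $I\cap B$ of $B$ is stable under
$x\partial_x=t\,d/dt$, so $(I\cap B)[t^{-1}]=E$ by the first paragraph. Hence
$x^my^m\in I$ for some $m$. Applying $\partial_x^m\partial_y^m$ gives $\1\in I$.
Thus $W$ is simple.

Let $0\neq v\in V$. By Theorem \ref{tknown} (5), applied to $W$ as a module over
itself, $W$ is spanned by the vectors $a_kv$ with $a\in W$. Projecting onto $W^+$
we see that $V$ is spanned by the $a_kv$ with $a\in V$. So $V$ is simple. The same
argument applies to $P^+$, as $P$ is simple. \qed

\section{The algebra $A_g(V)$ of the example}

We begin with a supply of twisted modules. For a rational number $0<\mu<1$ let
$F_\mu$ be the twisted Fock module of $S$ (see \cite{L}). The operators $\beta_m$
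for $m\in\mu+\Z$ and $\gamma_n$ for $n\in-\mu+\Z$ act on it and satisfy
(\ref{ebg}). It is freely generated from a vector $w_\mu$ of degree $0$ by the
operators
$$\gamma_{-1-\mu-k}\ \text{ of degree }\mu+k,\qquad
\beta_{\mu-1-k}\ \text{ of degree }1-\mu+k\qquad(k\in\Z_+),$$
and the other modes annihilate $w_\mu$. It is an ordinary
$e^{2\pi i\mu h_0}$-twisted $S$-module. Take $a=\beta$, $b=\gamma$, $l=-1$ and
$p=-q=\mu$ in (\ref{ejac}). The right side annihilates $w_\mu$ and the left side is
$h_0+\mu$. So
\begin{equation}\label{eh}
h_0w_\mu=-\mu w_\mu .
\end{equation}

Put
$$F=F_\theta\otimes F_{1-\theta},\qquad
\tilde F=F_{\theta+1/2}\otimes F_{1-\theta}.$$
These are a $g$-twisted and a $g\sigma$-twisted $P$-module. We grade them by
charge, giving charge $(0,0)$ to the generating vector.

\begin{lem}\label{lext}
The twisted actions of $P$ on $F$ and $\tilde F$ extend to $\hat P$. On a fixed
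homogeneous subspace, each mode of an element of $\hat P^+$ agrees with a mode of an
element of $P^+$.
\end{lem}

\pf The subspace of each degree is finite dimensional, so it involves only finitely
many charges. Fix two degrees $m$ and $n$. For all but finitely many $(c,\bar c)$,
the mode $a[n-m]$ of every $a\in P$ of charge $(c,\bar c)$ vanishes on the subspace
of degree $m$. We can therefore define $a[k]$ for $a\in\hat P$ as the sum of the
modes of the charge components of $a$. An instance of (\ref{ejac}), applied to a
homogeneous vector, involves only finitely many degrees. So it is a finite sum of
instances for $P$. \qed

\medskip
Splitting $F$ and $\tilde F$ according to the parity of the first charge gives four
ordinary $g$-twisted $V$-modules $F^\pm$ and $\tilde F^\pm$. Because
$0<\theta<\frac12$, each has a one dimensional subspace of least degree. It is
spanned by $w\otimes w_{1-\theta}$, where $w$ is listed below together with the
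eigenvalue of $h_0$ given by (\ref{eh}):
\begin{equation}\label{etable}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &F^+&F^-&\tilde F^+&\tilde F^-\\ \hline
w&w_\theta&\gamma_{-1-\theta}w_\theta&w_{\theta+1/2}&
\beta_{\theta-1/2}w_{\theta+1/2}\\
h_0&-\theta&1-\theta&-\frac12-\theta&-\frac32-\theta
\end{array}
\end{equation}
The operator $\bar h_0$ acts on all four vectors as $\theta-1$. The actions on these
vectors define algebra homomorphisms
\begin{equation}\label{emaps}
A_g(P^+)\to A_g(V)\to\C^4.
\end{equation}
The composite is onto, since the four eigenvalues of $h_0$ are distinct.

The next lemma is essentially part of the theory of $\widehat{sl}_2$ at the
admissible level $-\frac12$ (see \cite{AM} and \cite{DLM1}). We give a direct proof.

\begin{lem}\label{lfour}
The composite in (\ref{emaps}) is an isomorphism.
\end{lem}

\pf It is enough to show that $\dim A_g(P^+)\leq4$. Recall that $C_2(P^+)$ is
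spanned by the vectors $u_{-2}v$. The quotient $P^+/C_2(P^+)$ is a commutative
algebra with product $u_{-1}v$, on which the modes $u_0$ act as derivations
\cite{Z}. Let $H$ be its quotient by the ideal generated by the spaces $(P^+)^r$
for $r\neq0$. The kernel of $P^+\to H$ is spanned by the $u_{-2}v$ with
$u\in(P^+)^0$ and the $u_{-1}v$ with $u\in(P^+)^r$, $r\neq0$. For homogeneous $u$
and $v$ these differ from $u\circ_gv$ by vectors of smaller weight. Induction on the
weight gives $\dim A_g(P^+)\leq\dim H$.

Let $e=\gamma_{-1}\gamma$ and $f=\beta_{-1}\beta$. By \cite{FF} the modes of $e,f,h$
make $S^+$ the irreducible vacuum module for $\widehat{sl}_2$ at level $-\frac12$.
So $P^+$ is strongly generated by $e,f,h,\bar\beta,\bar\gamma$. As $T\geq3$, all of
these except $h$ are eigenvectors of $g$ with eigenvalue different from $1$. Hence
$H$ is generated by $h$, and it remains to show that $h^4=0$ in $H$.

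The subspace of $S$ of weight $2$ and charge $4$ has the basis
$$\gamma_{-2}^2x^2,\quad\gamma_{-3}x^3,\quad\beta_{-1}\gamma_{-2}x^4,\quad
\beta_{-2}x^5,\quad\beta_{-1}^2x^6 .$$
The first four monomials lie in $C_2(S^+)$, because
\begin{align*}
e_{-2}e_{-2}\1&=4\gamma_{-2}^2x^2,&
e_{-3}e&=2\gamma_{-3}x^3+\gamma_{-2}^2x^2,\\
e_{-2}(\beta_{-1}x^3)&\equiv2\beta_{-1}\gamma_{-2}x^4,&
h_{-2}(x^4)&\equiv\beta_{-2}x^5+\beta_{-1}\gamma_{-2}x^4,
\end{align*}
where the congruences are modulo the span of the first two. The vector
$e_{-1}e_{-1}(h_{-1}h-e_{-1}f)$ has weight $2$ and charge $4$, and the coefficient of
$\beta_{-1}^2x^6$ in it is $1-1=0$. Therefore
$$e^2(h^2-ef)=0\quad\text{in }S^+/C_2(S^+).$$
The derivation $f_0$ satisfies $f_0e=4h$, $f_0h=2f$ and $f_0f=0$, so it annihilates
$h^2-ef$. Applying it twice gives $(2h^2+ef)(h^2-ef)=0$. Thus $h^4=0$ in $H$. \qed

\begin{lem}\label{ly}
We have $y^{n+1}V_n\subset O_g(V)$ for $n\geq0$.
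\end{lem}

\pf The vector $\bar\gamma$ lies in $V^1$ and has weight $0$. By (\ref{ecirc}),
$$\bar\gamma\circ_gv=(y+\nu)v,\qquad
\nu=\sum_{j\geq0}\binom{\theta-1}{j+1}\bar\gamma_j .$$
The operator $\nu$ preserves $V$, commutes with $y$ and strictly lowers weights. For
$v\in V_n$ we have $\nu^{n+1}v=0$, and so
$$y^{n+1}v=(y+\nu)\sum_{i=0}^ny^{n-i}(-\nu)^iv .$$
The right side lies in $O_g(V)$. \qed

\begin{prop}\label{pzhu}
Both maps in (\ref{emaps}) are isomorphisms.
\end{prop}

\pf By Lemma \ref{lfour} it suffices to prove that the first map is onto. The same
lemma shows that in $A_g(P^+)$, and hence in $A_g(V)$, the class $[\bar h]$ is a
scalar and $[h]$ satisfies the quartic equation whose roots are the four numbers in
(\ref{etable}). So ${\rm ad}[\bar h]=0$ on $A_g(V)$, and every eigenvalue of
${\rm ad}[h]$ is a difference of two of these numbers. The only integers among the
differences are $0$ and $\pm1$.

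Fix $n\geq0$ and take $\eta$ as in Lemma \ref{leta} with $k=n+1$. Then
$W_n=P_n+\eta P_n+y^{n+1}W_n$, where the products are taken in the commutative
algebra $\C[[x,y]]\otimes Q$. Taking $\sigma$-invariants gives
$$V_n=P_n^++\eta P_n^-+y^{n+1}V_n .$$
In view of Lemma \ref{ly} it is enough to show that $[\eta s]=0$ for every monomial
$s\in P_n^-$. Let $s$ have charge $(c,\bar c)$, so that $c$ is odd. Then
$$h_0(\eta s)=c\,\eta s+t\frac{d\eta}{dt}s,\qquad
\bar h_0(\eta s)=\bar c\,\eta s+t\frac{d\eta}{dt}s .$$
The last term lies in $y^{n+1}V_n$, and hence in $O_g(V)$. By Theorem
\ref{tknown} (1),
$${\rm ad}[h]\,[\eta s]=c\,[\eta s],\qquad
{\rm ad}[\bar h]\,[\eta s]=\bar c\,[\eta s].$$
If $[\eta s]\neq0$, this forces $c=\pm1$ and $\bar c=0$. But then $g$ acts on $\eta s$
as $e^{\pm2\pi i\theta}\neq1$, so $\eta s\in O_g(V)$. This is a contradiction. \qed

\begin{coro}\label{cord}
Each of $V$ and $P^+$ has exactly four irreducible admissible $g$-twisted modules up
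to isomorphism. They are ordinary, and they correspond to one another under
restriction.
\end{coro}

\pf The argument is the same for both algebras. Let $M$ be irreducible, graded so
that $M(0)\neq0$. By Proposition \ref{pzhu}, $M(0)$ contains a line $\C m$ on which
the twisted Zhu algebra acts as it does on the lowest subspace $\C u$ of one of the
four modules in (\ref{etable}). Call this module $X$ and grade it so that
$X(0)=\C u$. Let $Z\subset M\oplus X$ be the submodule generated by $(m,u)$. By
Theorem \ref{tknown} (5), $Z(0)=\C(m,u)$. So $Z\cap M$ vanishes in degree $0$, and
is therefore zero. Thus $Z$ is isomorphic to the submodule of $X$ generated by $u$,
and $M$ is its unique irreducible quotient. In particular $M$ is ordinary. The four
modules obtained in this way are distinguished by (\ref{etable}).

By Lemma \ref{lext} and (\ref{eincl}), the $V$-submodules and the $P^+$-submodules
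of $X$ are the same. This gives the last assertion. \qed

\section{$g$-rationality}

We now show that $P^+$ and $V$ behave differently.

\begin{lem}\label{lrat}
$P^+$ is $g$-rational.
\end{lem}

\pf We apply Section 3 to $P^+$. Let $U$ be an irreducible $A_g(P^+)$-module on
which $[h]$ and $[\omega]$ act as $\mu$ and $\lambda$. The eigenvalues of $h_0$ on
$P^+$ are even integers, and $\phi(h)\in-h+\C\1$. So each homogeneous subspace of
$M(U)$ is a direct sum, and each homogeneous subspace of $M(U^*)'$ is a direct
product, of eigenspaces of $h_0$ with eigenvalues in $\mu+2\Z$.

The four numbers in (\ref{etable}) are distinct modulo $2\Z$. Hence if
$\mu'\neq\mu$ is one of them, then $h_0-\mu'$ is bijective on both modules, and so on
the kernel and the cokernel of $\psi_U$. If the kernel or the cokernel were nonzero,
its subspace of least degree $n>0$ would therefore be a direct sum of copies of $U$.
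This is impossible, since $L(0)$ acts there as $\lambda+n$. So $\psi_U$ is bijective,
and Theorem \ref{tcrit} applies. \qed

\begin{lem}\label{lnot}
The Verma type $V$-module generated by the lowest subspace of $F^+$ is reducible,
and $V$ is not $g$-rational.
\end{lem}

\pf Through $\iota$, the space $\Lambda\otimes F$ is an ordinary $g$-twisted
$V$-module. By (\ref{eincl}) it contains the submodules
$\ep F^-\subset F^+\oplus\ep F^-$. Let $u=w_\theta\otimes w_{1-\theta}$ and let $N$
be the submodule generated by $u$. Then $N\subset F^+\oplus\ep F^-$, so $N(0)=\C u$.

Consider the vector $v=x\sinh t$ of $V_0$. We have
$$\iota(v)=x\sinh t+\ep\,x\cosh t .$$
The subspace of $F$ of degree $\theta$ is spanned by $\gamma_{-1-\theta}u$ and
$\bar\beta_{-\theta}u$, which have charges $(1,0)$ and $(0,-1)$. The monomial $xt^j$
has charge $(j+1,j)$, so $(xt^j)[\theta]u=0$ for $j\geq1$. Consequently
$$v[\theta]u=\ep\,\gamma_{-1-\theta}u\neq0 .$$
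Thus $N\cap\ep F^-$ is a nonzero proper submodule of $N$. On the other hand $N$ is
indecomposable, since it is generated by the one dimensional eigenspace $N(0)$ of
$L(0)$. So $N$ is not completely reducible. It is a quotient of $M(\C u)$, which is
therefore reducible. \qed

\medskip
Propositions \ref{psimple} and \ref{pzhu}, Corollary \ref{cord} and the last two
lemmas together prove the main theorem.

\begin{theorem}\label{tmain}
For every integer $T\geq3$ there are a simple conformal vertex algebra
$V=\bigoplus_{n\geq0}V_n$ and an automorphism $g$ of $V$ of order $T$ with the
following properties.

(1) $A_g(V)\cong\C^4$, and all irreducible admissible $g$-twisted $V$-modules are
ordinary.

(2) $V$ is not $g$-rational. Moreover the Verma type module generated by one of the
irreducible $A_g(V)$-modules is reducible.

(3) $V$ contains a simple, $g$-stable and $g$-rational subalgebra $P^+$ with the same
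conformal vector. The inclusion induces an isomorphism $A_g(P^+)\cong A_g(V)$, and
restriction is a bijection on isomorphism classes of irreducible admissible
$g$-twisted modules.
\end{theorem}

So Theorems 6.5 and 6.7 of \cite{DJ1} both fail for conformal vertex algebras. By
(3), the $g$-rationality of a simple conformal vertex algebra is not determined by
$A_g(V)$, the class $[\omega]$ and the characters of the irreducible twisted
modules. Further information, such as the maps $\Psi_n$ of Theorem \ref{tcrit}, is
needed.

\begin{remark}\label{rgap}
In \cite{DJ1} the statement $(*)$ rests on the irreducibility of Verma type modules
\cite[Theorem 6.5]{DJ1}. Simplicity enters there through the fact that an
irreducible module is nonzero in all large degrees. This fact also holds in our
example, because the powers of $\bar\beta_{-\theta}$ act injectively. The rest of the
argument is the proof of \cite[Theorem 3.4]{DJ2}. For the ideal
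$I=A_{n,0}(V)*A_{0,n}(V)$ of $A_n(V)$ and an irreducible module $M$, that proof
regards $I\otimes_{A_n(V)}M(n)$ as a submodule of $M(n)$. The natural map between
these spaces has kernel ${\rm Tor}_1^{A_n(V)}(A_n(V)/I,M(n))$, and this group is not
shown to vanish.
\end{remark}

Two questions are left open. The first is whether $(*)$ holds for all $g$ when the
weight spaces of $V$ are finite dimensional. Our construction depends on the
nonconstant function $t$ of weight zero and does not answer this. The second is
whether an example like that of Theorem \ref{tmain} exists for $T\leq2$.

\begin{thebibliography}{DGRZ}

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated to
modular invariant representations for $A_1^{(1)}$, {\em Math. Res. Lett.} {\bf 2}
(1995), 563--575.

\bibitem[DGK]{DGK} C. Damiolini, A. Gibney and D. Krashen, Morita equivalences for
Zhu's algebra, arXiv:2403.11855.

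\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and
$C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DJ1]{DJ1} C. Dong and C. Jiang, Bimodules and $g$-rationality of vertex
operator algebras, arXiv:math/0607758. Statements are numbered as in the 2006
preprint.

\bibitem[DJ2]{DJ2} C. Dong and C. Jiang, Rationality of vertex operator algebras,
arXiv:math/0607679.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Vertex operator algebras associated
to admissible representations of $\widehat{sl}_2$, {\em Comm. Math. Phys.} {\bf 184}
(1997), 65--93.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Twisted representations of vertex
operator algebras, {\em Math. Ann.} {\bf 310} (1998), 571--600.

\bibitem[DLM3]{DLM3} C. Dong, H. Li and G. Mason, Twisted representations of vertex
operator algebras and associative algebras, {\em Internat. Math. Res. Notices} (1998),
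no.~8, 389--397.

\bibitem[DRXZ]{DRXZ} Dong, Ren, Xu and Zhu, The equivalence of rationality and
$C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.

\bibitem[FF]{FF} A. Feingold and I. Frenkel, Classical affine algebras,
{\em Adv. Math.} {\bf 56} (1985), 117--172.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[GK]{GK} A. Gibney and D. Krashen, On Zhu's algebra and the rationality of
vertex operator algebras, arXiv:2612.49573.

\bibitem[HS]{HS} J. Han and Y. Shen, Twisted regularity and cofiniteness for vertex
operator algebras, arXiv:2612.38418.

\bibitem[KL]{KL} M. Karel and H. Li, Certain generating subspaces for vertex operator
algebras, {\em J. Algebra} {\bf 217} (1999), 393--421.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras
and Their Representations}, Birkh\"auser, 2004.

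\bibitem[L]{L} H. Li, Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules, {\em Contemp. Math.} {\bf 193} (1996), 203--236.

\bibitem[LY]{LY} H. Li and G. Yamskulna, Twisted modules for vertex algebras
associated with vertex algebroids, arXiv:math/0503272.

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman and A. Vaintrob, Chiral de Rham complex,
{\em Comm. Math. Phys.} {\bf 204} (1999), 439--473.

\bibitem[M]{M} R. McRae, On rationality for $C_2$-cofinite vertex operator algebras,
arXiv:2108.01898.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras,
{\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}
\end{document}
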